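# A short proof of the García–Hmidi–Mateu theorem on rotating vortices near monotone radial profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** García, Hmidi and Mateu proved that non-radial, uniformly rotating solutions of the planar Euler equations bifurcate from radial vortices $f_0(|x|)\mathbf 1_{\mathbb D}$, where $f_0$ is monotone and has one sign. We give a short, self-contained proof. The unknowns are the level curves of the vorticity in log-polar coordinates. The problem becomes one smooth equation with no radial mode, and its spectral analysis reduces to the ground state of a Schrödinger operator on the line. The proof works under weaker hypotheses and gives more symmetries. In particular, for negative increasing profiles it gives every $m\ge3$, rather than all sufficiently large $m$.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$. Let $\mathbb D$ be the unit disc, $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $N=\frac1{2\pi}\log|x|$. We say that a bounded, compactly supported vorticity $\omega$ *rotates with angular velocity* $\Omega$ if $\omega(e^{-i\Omega t}x)$ is a weak solution of the Euler equations. Equivalently,

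$$
\operatorname{div}(\omega\nabla^\perp\Psi)=0,\qquad \Psi=N*\omega-\tfrac\Omega2|x|^2. \tag{1}
$$

We use the spaces of [GHM]. The space $C^{1,\alpha}_{s,m}(\mathbb D)$ consists of the real functions in $C^{1,\alpha}(\overline{\mathbb D})$ that are invariant under $z\mapsto\bar z$ and $z\mapsto e^{2\pi i/m}z$. The space $HC^{2,\alpha}_m(\mathbb D)$ consists of the holomorphic functions $\phi(z)=\sum_{j\ge1}a_jz^{jm+1}$ in $C^{2,\alpha}(\overline{\mathbb D})$ with real $a_j$.

**Definition.** Fix $\alpha\in(0,1)$. An *$m$-fold branch from a radial profile $f_0$* is a continuous curve

$$
(-\varepsilon,\varepsilon)\ni\xi\longmapsto(\Omega_\xi,f_\xi,\phi_\xi)\in\mathbb R\times C^{1,\alpha}_{s,m}(\mathbb D)\times HC^{2,\alpha}_m(\mathbb D)
$$

with the following properties. At $\xi=0$ we have $f_\xi=f_0(|\cdot|)$ and $\phi_\xi=0$. Each $\Phi_\xi=\mathrm{Id}+\phi_\xi$ is conformal. The $m$-fold vorticity

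$$
(f_\xi\circ\Phi_\xi^{-1})\,\mathbf 1_{\Phi_\xi(\mathbb D)}
$$

rotates with angular velocity $\Omega_\xi$, and it is non-radial for $\xi\ne0$.

Here $f_\xi$ is the full density, which [GHM] writes as $f_0+f_\xi$. Rescaling $\xi$ makes $\varepsilon$ the same for all $m$.

### Previous results

For constant $f_0$, bifurcation from the disc is due to Burbea [B]; see also [HMV]. Castro, Córdoba and Gómez-Serrano [CCG] constructed $C^2$ rotating vortices close to patches. García, Hmidi and Soler [GHS] treated quadratic profiles using hypergeometric functions. For general profiles, the best result we know is the following.

**Theorem A** (García, Hmidi, Mateu [GHM, Theorem 1.1]). *Let $0<\alpha<\beta<1$. Let $f_0(r)=\tilde f_0(r^2)$ with $\tilde f_0\in C^{2,\beta}([0,1])$ and $\inf_{(0,1]}f_0'(r)/r>0$.*

*(i) If $f_0>0$ and $A=f_0(1)/f_0(0)$, there is an integer $m_1\ge\frac1{10(A-1)}$ such that an $m$-fold branch from $f_0$ exists for $3\le m\le m_1$.*

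*(ii) If $f_0<0$, there is an integer $m_2$ such that an $m$-fold branch from $f_0$ exists for all $m\ge m_2$.*

The recent paper [CL] and the survey [G] refer to [GHM] for these solutions, and we know of no other proof.

### The result

Put

$$
b=f_0(1),\qquad c=f_0(1)-f_0(0),\qquad \kappa_1=\tfrac12f_0(0),\qquad \kappa_2=\int_0^1rf_0(r)\,dr .
$$

**Theorem 1.** *Let $f_0(r)=\tilde f_0(r^2)$, where $\tilde f_0\in C^2([0,1])$ is nondecreasing and nonconstant. Let $m\ge3$ and $0<\alpha<1$. Assume that either*

*(i) $f_0>0$ and $2m(\kappa_2-\kappa_1)\le(\sqrt b-\sqrt c)^2$, or*

*(ii) $f_0<0$.*

*Then there is an $m$-fold branch from $f_0$. The boundaries of its vortices are real analytic.*

**Theorem 1 implies Theorem A.** In case (ii), take $m_2=3$. In case (i), suppose that

$$
m+2\sqrt m\le\frac1{A-1}=\frac bc-1. \tag{2}
$$

Then $\sqrt b\ge(1+\sqrt m)\sqrt c$, so $(\sqrt b-\sqrt c)^2\ge mc\ge2m(\kappa_2-\kappa_1)$ and Theorem 1 applies. Take $m_1=\lceil\frac1{10(A-1)}\rceil$. For $3\le m\le m_1$ we have $m+2\sqrt m\le10(m-1)<\frac1{A-1}$, so (2) holds. ∎

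As $A\to1$, condition (2) allows about ten times as many symmetries as Theorem A guarantees.

### What is simpler

The proof in [GHM] couples a boundary equation to a density equation in which the relation between $\omega$ and $\Psi$ is prescribed. We require only that $\Psi$ be constant on each curve of a deformed family of circles, and we leave the constants free. The main steps change as follows.

| In [GHM] | Here |
|---|---|
| Two equations, a singular set of angular velocities, and Hölder estimates for potentials from [GHS] | One equation, affine in $\Omega$, which is smooth by algebra |
| Prüfer transformation and Kneser's theorem for the radial mode | There is no radial mode |
| A dispersion function, its asymptotics, and the exclusion of higher harmonics | The intermediate value theorem for a ground state energy |
| Two long transversality computations | The sign of one integral |

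Apart from textbook analysis, we use only the following theorem.

**Crandall–Rabinowitz theorem** [CR, Theorem 1.7]. *Let $\mathcal H$ be a Banach space. Let $\mathcal F$ be a $C^2$ map from a neighbourhood of $(\Omega_0,0)$ in $\mathbb R\times\mathcal H$ to $\mathcal H$, with $\mathcal F(\Omega,0)=0$. Suppose that $L=\partial_h\mathcal F(\Omega_0,0)$ is Fredholm of index zero, that $\ker L=\mathbb Rh^*\neq\{0\}$, and that $\partial_\Omega\partial_h\mathcal F(\Omega_0,0)h^*\notin\operatorname{ran}L$. Then $\mathcal F$ vanishes on a continuous curve $(\Omega_\xi,h^\xi)$ through $(\Omega_0,0)$ with $h^\xi=\xi h^*+o(\xi)$.*

Several ingredients come from other settings. Level curves of the vorticity are the unknowns in [CCG]. Flow lines that are analytic in the angle are used in [DS] and, around a stagnation point, in [D]. The scale-invariant bound on $\Delta^{-1}$ under $m$-fold symmetry with $m\ge3$ is central to [EJ]. Wiener algebras in the angle are used in [E]. Bifurcating at a ground state is a familiar device for water waves and shear flows [CS, LZ].

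From now on we assume the hypotheses of Theorem 1.

## 2. The Rayleigh equation

In the variable $s=\log r$, the radial vorticity is $g(s)=f_0(e^s)\mathbf 1_{s<0}$. Its distributional derivative is the finite measure

$$
\mu=\gamma(s)\mathbf 1_{s<0}\,ds-b\,\delta_0,\qquad 0\le\gamma(s)=2e^{2s}\tilde f_0'(e^{2s})\le Ce^{2s},\qquad\int_{-\infty}^0\gamma=c. \tag{3}
$$

The angular velocity of the radial flow is the bounded solution of $V'+2V=g$, namely

$$
V(s)=\int_0^\infty e^{-2\tau}g(s-\tau)\,d\tau .
$$

On $(-\infty,0]$ we have $V\in W^{2,\infty}$ and $\kappa_1\le V\le V(0)=\kappa_2$. For $\Omega\notin[\kappa_1,\kappa_2]$, consider Rayleigh's equation

$$
-u''+n^2u=u\,\nu_\Omega\quad\text{on }\mathbb R,\qquad \nu_\Omega=\frac{\mu}{\Omega-V},\qquad u\in H^1(\mathbb R). \tag{4}
$$

**Lemma 2.** *There is $\Omega_0\notin[\kappa_1,\kappa_2]$ such that, for $\Omega=\Omega_0$:*

*(a) for $n>m$, equation (4) has only the zero solution;*

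*(b) for $n=m$, its solutions form a line $\mathbb Rv$, and $v(0)\ne0$;*

*(c) $\displaystyle\int\frac{v^2}{(\Omega_0-V)^2}\,d\mu\ne0$.*

*Proof.* Define

$$
Q_\Omega(u)=\|u'\|_2^2-\int u^2\,d\nu_\Omega,\qquad E(\Omega)=\inf\{Q_\Omega(u):u\in H^1(\mathbb R),\ \|u\|_2=1\}.
$$

We first find $\Omega_0$ with $E(\Omega_0)=-m^2$.

If $\|u\|_2=1$, then $\|u\|_\infty^2\le\|u'\|_2$. Hence $Q_\Omega(u)\ge\|u'\|_2^2-\|\nu_\Omega\|\,\|u'\|_2$, where $\|\nu_\Omega\|$ is the total variation. Locally uniformly in $\Omega$, the infimum may therefore be taken over a bounded subset of $H^1$. Since $\nu_\Omega$ is continuous in total variation, $E$ is continuous. Also $E(\Omega)\ge-\|\nu_\Omega\|^2/4>-m^2$ for large $|\Omega|$.

The test function $\sqrt m\,e^{-m|s|}$ shows that $E(\Omega)\le-m^2$ whenever

$$
J(\Omega):=\int e^{-2m|s|}\,d\nu_\Omega\ge2m .
$$

In case (ii), let $\Omega_*=\kappa_2+|b|/(2m)$. Then $\nu_{\Omega_*}$ is a positive measure with an atom of mass $2m$ at $0$, so $J(\Omega_*)\ge2m$.

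In case (i), put $\ell=(\kappa_2-\kappa_1)/(\sqrt b-\sqrt c)>0$ and $\Omega_*=\kappa_1-\ell\sqrt c=\kappa_2-\ell\sqrt b$. Then

$$
J(\Omega_*)\ge\frac b{\kappa_2-\Omega_*}-\frac c{\kappa_1-\Omega_*}=\frac{(\sqrt b-\sqrt c)^2}{\kappa_2-\kappa_1}\ge2m .
$$

The intermediate value theorem now gives $\Omega_0$ with $E(\Omega_0)=-m^2$. It satisfies $\Omega_0\le\Omega_*$ in case (i) and $\Omega_0\ge\Omega_*$ in case (ii).

(a) A solution of (4) has $Q_{\Omega_0}(u)=-n^2\|u\|_2^2$. If $n>m$, this forces $u=0$.

(b) A minimizing sequence has a subsequence that converges to some $v$ weakly in $H^1$, and hence boundedly and pointwise. Thus $\|v\|_2\le1$ and

$$
-m^2\|v\|_2^2\le Q_{\Omega_0}(v)\le-m^2 .
$$

So $v$ is a normalized minimizer, and it solves (4) with $n=m$. Any solution $u$ with $n=m$ equals $u(0)e^{-ms}$ for $s>0$. If $u(0)=0$, then $u'$ has no jump at $0$, so $u\equiv0$ by uniqueness for ODEs. This proves (b).

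(c) In case (ii), $\mu$ is positive and has an atom at $0$, so the integral is positive.

In case (i), $v''=\big(m^2+\frac{\gamma}{V-\Omega_0}\big)v$ on $s<0$, and the coefficient is positive. Hence $v^2$ is convex there. It tends to $0$ at $-\infty$, so $v(s)^2<v(0)^2$ for $s<0$. Therefore

$$
\int\frac{v^2\,d\mu}{(\Omega_0-V)^2}<v(0)^2\left(\frac c{(\kappa_1-\Omega_0)^2}-\frac b{(\kappa_2-\Omega_0)^2}\right)\le0 .
$$

The last inequality holds because $\frac{\kappa_1-\Omega_0}{\kappa_2-\Omega_0}\ge\frac{\kappa_1-\Omega_*}{\kappa_2-\Omega_*}=\sqrt{c/b}$. ∎

## 3. The nonlinear equation

### Spaces

Let $\mathcal W$ be the space of real functions on $\mathbb R\times\mathbb T$ of the form

$$
a(s,\theta)=\sum_{n\in m\mathbb Z}a_n(s)e^{in\theta},\qquad\|a\|_{\mathcal W}=\sum_n e^{|n|}\|a_n\|_{L^\infty(\mathbb R)}<\infty .
$$

Let $\mathcal W^2$ consist of the functions whose distributional derivatives of order at most two lie in $\mathcal W$. Both spaces are Banach algebras, by $e^{|n+n'|}\le e^{|n|}e^{|n'|}$ and the Leibniz rule. We have $\mathcal W^2\subset W^{2,\infty}$. Note that $g\in\mathcal W$, despite its jump.

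The unknown will lie in the Banach space $\mathcal H$ of real functions on $(-\infty,0]\times\mathbb T$ of the form

$$
h=\sum_{n=m,2m,\dots}h_n(s)\cos n\theta,\qquad\|h\|_{\mathcal H}=\sum_ne^n\big(n^2\|h_n\|_\infty+n\|h_n'\|_\infty+\|h_n''\|_\infty\big)<\infty .
$$

We always extend $h$ to $s>0$ by $h(s,\theta)=3h(-s,\theta)-2h(-2s,\theta)$. Values and first derivatives match at $s=0$, so this embeds $\mathcal H$ boundedly in $\mathcal W^2$.

In the other direction, let $\Pi$ restrict a function to $s\le0$ and subtract its mean in $\theta$. It maps the $\theta$-even elements of $\mathcal W^2$ boundedly to $\mathcal H$.

### Deforming the circles

Let $h\in\mathcal H$ be small, so that in particular $|h_s|\le\frac12$. Then

$$
X_h(s,\theta)=e^{s+h(s,\theta)+i\theta}
$$

is a diffeomorphism from $\mathbb R\times\mathbb T$ onto $\mathbb C\setminus\{0\}$, locally of class $C^{1,1}$. Define the vorticity $\omega_h$ by

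$$
\omega_h(X_h(s,\theta))=g(s).
$$

Its support is the closure of $U_h=\{re^{i\theta}:0\le r<e^{h(0,\theta)}\}$. The boundary of $U_h$ is real analytic, because $h_n(0)$ decays exponentially in $n$.

For $a\in\mathcal W^2$, define a function on the plane by

$$
(T_ha)(x)=|x|^2\,a(X_h^{-1}(x)),\qquad(T_ha)(0)=0 .
$$

In the coordinates $(s,\theta)$, the polar vector fields $r\partial_r$ and $\partial_\theta$ become

$$
Z_1=\frac1{1+h_s}\,\partial_s,\qquad Z_2=\partial_\theta-\frac{h_\theta}{1+h_s}\,\partial_s .
$$

Their coefficients are bounded and Lipschitz. The chain rule therefore gives, uniformly for small $h$,

$$
|\nabla^jT_ha(x)|\le C\|a\|_{\mathcal W^2}\,|x|^{2-j}\quad\text{a.e.},\qquad j=0,1,2. \tag{5}
$$

In particular, $T_ha$ is locally $C^{1,1}$ on the whole plane, including at the origin. Since $\Delta=r^{-2}\big((r\partial_r)^2+\partial_\theta^2\big)$, we also have

$$
(\Delta T_ha)\circ X_h=P_ha,\qquad P_h:=(Z_1+2)^2+Z_2^2. \tag{6}
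$$

The function $\rho_h=T_h(e^{-2h})$ satisfies $\rho_h\circ X_h=e^{2s}$. Hence

$$
\omega_h=\tilde f_0\circ\rho_h\quad\text{in }U_h, \tag{7}
$$

and $\omega_h|_{U_h}$ is $C^{1,1}$ up to the boundary.

### The stream function

**Lemma 3.** *For small $h\in\mathcal H$, the operator $P_h:\mathcal W^2\to\mathcal W$ is invertible. The function $q[h]=P_h^{-1}g\in\mathcal W^2$ is even in $\theta$ and depends smoothly on $h$.*

*Proof.* On the $n$-th Fourier mode, $P_0$ acts as $(\partial_s+2+n)(\partial_s+2-n)$.

For real $\lambda\ne0$ and bounded $a$, the equation $y'+\lambda y=a$ has a unique bounded solution $y=R_\lambda a$. It is the convolution of $a$ with a one-sided exponential. On $L^\infty$ we have $\|R_\lambda\|\le1/|\lambda|$ and $\|\partial_sR_\lambda\|=\|1-\lambda R_\lambda\|\le2$.

Since $m\ge3$, every $n\in m\mathbb Z$ satisfies $|2\pm n|\ge(1+|n|)/4$. Therefore

$$
(1+|n|)^{2-j}\,\|\partial_s^jR_{2+n}R_{2-n}\|\le16,\qquad j=0,1,2 .
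$$

Summing over the modes shows that $P_0:\mathcal W^2\to\mathcal W$ is invertible.

The coefficients of $P_h$ are polynomials in $(1+h_s)^{-1}$ and in the first and second derivatives of $h$. Since $\mathcal W$ is a Banach algebra, $h\mapsto P_h\in\mathcal L(\mathcal W^2,\mathcal W)$ is analytic near $0$. By the Neumann series, so is $h\mapsto P_h^{-1}$. Finally, $P_h$ commutes with the reflection $\theta\mapsto-\theta$, so $q[h]$ is even. ∎

For $\Omega\in\mathbb R$ and small $h\in\mathcal H$, define

$$
\boxed{\ \mathcal F(\Omega,h)=\Pi\Big[e^{2h}\big(q[h]-\tfrac\Omega2\big)\Big]\in\mathcal H.\ }
$$

This map is smooth by Lemma 3. Since $q[0]$ does not depend on $\theta$, we have $\mathcal F(\Omega,0)=0$.

**Lemma 4.** *If $\mathcal F(\Omega,h)=0$, then $\omega_h$ rotates with angular velocity $\Omega$.*

*Proof.* By (5) and (6), the function $T_hq[h]-N*\omega_h$ is harmonic on $\mathbb R^2$ and is $O(1+|x|^2)$. It is thus a harmonic polynomial of degree at most two. It is invariant under rotation by $2\pi/m$ with $m\ge3$, so it is constant. The function $\Psi$ in (1) therefore satisfies

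$$
\Psi\circ X_h=e^{2s}e^{2h}\big(q[h]-\tfrac\Omega2\big)+\text{const}.
$$

If $\mathcal F(\Omega,h)=0$, this depends only on $s$ for $s\le0$. The same is true of $\omega_h\circ X_h$. Hence $\nabla^\perp\Psi\cdot\nabla\omega_h=0$ in $U_h$, and $\Psi$ is constant on $\partial U_h$. Integration by parts over $U_h$ gives (1). ∎

## 4. Bifurcation

For $n\ge m$ and a bounded continuous function $y$ on $(-\infty,0]$, put

$$
K_ny=G_n*(y\mu),\qquad G_n(s)=\frac1{2n}e^{-n|s|-2s}.
$$

Then $p=K_ny$ is the unique bounded solution on $\mathbb R$ of

$$
(\partial_s+2)^2p-n^2p=-y\mu. \tag{8}
$$

For $h\in\mathcal H$, let $Kh=\sum_n(K_nh_n)\cos n\theta$, restricted to $s\le0$.

**Lemma 5.** *We have $\partial_h\mathcal F(\Omega,0)=V-\Omega+K$, and $K$ is compact on $\mathcal H$.*

*Proof.* Let $\bar q=q[0]$. Since $(\partial_s+2)^2\bar q=g$, we have $\bar q'+2\bar q=V$ and $P_0\bar q'=\mu$. Expanding (6) to first order in $h$ gives

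$$
P_h\bar q=g-(h_{ss}+4h_s+h_{\theta\theta})\bar q'-2h_s\bar q''+O(\|h\|_{\mathcal H}^2).
$$

Let $\dot q$ be the derivative of $q[\cdot]$ at $0$ in the direction $h$. Differentiating $P_hq[h]=g$, we obtain

$$
P_0\dot q=(h_{ss}+4h_s+h_{\theta\theta})\bar q'+2h_s\bar q''=P_0(h\bar q')-h\mu .
$$

The second equality is the Leibniz rule in distributions. It applies because $h\in C^{1,1}$, $\bar q'$ is Lipschitz, and $\bar q'''$ is locally a finite measure.

The function $\dot q-h\bar q'$ is bounded and even in $\theta$. By (8), its $n$-th cosine coefficient is $K_nh_n$ for $n=m,2m,\dots$. Hence

$$
\partial_h\mathcal F(\Omega,0)h=\Pi\big[(2\bar q-\Omega)h+\dot q\big]=(V-\Omega)h+Kh .
$$

For compactness, take all norms on $(-\infty,0)$. By (3), both $\int|y|\,d|\mu|$ and $\|\gamma y\|_\infty$ are at most $C\|e^sy\|_\infty$. Also $|G_n|\le\frac1{2n}$ and $|G_n'|\le1$. Using (8) for the second derivative, we get

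$$
n^2\|K_ny\|_\infty+n\|(K_ny)'\|_\infty+\|(K_ny)''\|_\infty\le Cn\,\|e^sy\|_\infty, \tag{9}
$$

with $C$ independent of $n$. By Arzelà–Ascoli, $y\mapsto e^sy$ is compact from $W^{2,\infty}$ to $L^\infty$. So $K$ is compact on each mode. By (9), its norm on the $n$-th mode of $\mathcal H$ is at most $C/n$. Thus $K$ is a norm limit of compact operators. ∎

Take $\Omega_0$ and $v$ from Lemma 2, and let $L=V-\Omega_0+K$. We check the hypotheses of the Crandall–Rabinowitz theorem.

**Fredholm property.** Multiplication by $V-\Omega_0$ is invertible on $\mathcal H$, and $K$ is compact. So $L$ is Fredholm of index zero.

**Kernel.** Put

$$
w=\frac{e^{-2s}v}{\Omega_0-V}\quad\text{on }(-\infty,0],\qquad h^*=w(s)\cos m\theta .
$$

Suppose that $Lh=0$, that is, $(\Omega_0-V)h_n=K_nh_n$ on $(-\infty,0]$ for every $n$. Then

$$
u=e^{2s}K_nh_n=\tfrac1{2n}e^{-n|\cdot|}*(e^{2s}h_n\mu)
$$

lies in $H^1(\mathbb R)$ and solves (4). By Lemma 2(a) and (b), $h$ is a multiple of $h^*$.

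Conversely, (4) gives $v=\frac1{2m}e^{-m|\cdot|}*(v\nu_{\Omega_0})$. Since $v$ is bounded and $m>2$, it follows from (3) that, for $s\le0$,

$$
|v(s)|\le Ce^{ms}+C\int_{\mathbb R}e^{-m|s-\tau|}e^{2\tau}\,d\tau\le C'e^{2s}.
$$

So $w$ is bounded, and the convolution identity reads $(\Omega_0-V)w=K_mw$. By (9), $w\in W^{2,\infty}$. Hence $h^*\in\mathcal H$ and $\ker L=\mathbb Rh^*$.

**Transversality.** Since $\partial_\Omega\partial_h\mathcal F(\Omega_0,0)=-\mathrm{Id}$, we must show that $h^*\notin\operatorname{ran}L$. The operator $L_m=V-\Omega_0+K_m$ is symmetric for the bilinear form $\langle y,z\rangle=\int e^{4s}yz\,d\mu$, because

$$
\langle K_my,z\rangle=\frac1{2m}\iint e^{-m|s-\tau|}e^{2s+2\tau}y(\tau)z(s)\,d\mu(\tau)\,d\mu(s).
$$

If $h^*=Lh$, then $w=L_mh_m$, and so

$$
\int\frac{v^2\,d\mu}{(\Omega_0-V)^2}=\langle w,w\rangle=\langle L_mh_m,w\rangle=\langle h_m,L_mw\rangle=0 .
$$

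This contradicts Lemma 2(c).

The Crandall–Rabinowitz theorem now gives a continuous curve $(\Omega_\xi,h^\xi)$ of zeros of $\mathcal F$, with $h^\xi=\xi h^*+o(\xi)$. By Lemma 4, the $m$-fold vorticity $\omega_{h^\xi}$ rotates with angular velocity $\Omega_\xi$. The boundary of its support is the analytic curve

$$
\log r=h^\xi(0,\theta)=\xi\,w(0)\cos m\theta+o(\xi),\qquad w(0)\ne0 .
$$

Thus $\omega_{h^\xi}$ is non-radial for small $\xi\ne0$.

## 5. Conformal coordinates

It remains to write these solutions in the form required by the definition of a branch.

**The conformal map.** Let $\mathcal B$ be the Banach algebra of functions $\sum_na_ne^{in\theta}$ with finite norm $\sum_n(1+|n|)^3|a_n|$. We seek a conformal map onto $U_h$ of the form

$$
\Gamma(z)=ze^{k(z)},\qquad k(z)=\sum_{j\ge0}k_jz^{jm},\quad k_j\in\mathbb R,\quad k(e^{i\theta})\in\mathcal B .
$$

The map $k\mapsto\operatorname{Re}k(e^{i\theta})$ is an isomorphism from the space of such $k$ onto the space $\mathcal B_m$ of real, even, $2\pi/m$-periodic elements of $\mathcal B$.

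The condition $\Gamma(e^{i\theta})\in\partial U_h$ is Theodorsen's classical equation

$$
\operatorname{Re}k(e^{i\theta})=\sum_nh_n(0)\cos\big(n\theta+n\operatorname{Im}k(e^{i\theta})\big). \tag{10}
$$

The $n$-th cosine lies in $\mathcal B_m$ and has norm at most $(1+n)^3e^{n\|k\|_{\mathcal B}}$. Its derivative in $k$ satisfies the same bound with an extra factor $n$. Since $\sum_n e^n|h_n(0)|\le\|h\|_{\mathcal H}$, the right side of (10) is a $C^1$ map of $(h,k)$ into $\mathcal B_m$ for $\|k\|_{\mathcal B}<\frac12$. It vanishes identically when $h=0$.

The implicit function theorem therefore solves (10) for $h=h^\xi$. The solution $k^\xi$ is continuous in $\xi$, and $k^0=0$. The corresponding maps $\Gamma_\xi$ form a continuous curve in $C^3(\overline{\mathbb D})$ with $\Gamma_0=\mathrm{Id}$.

For small $\xi$ we have $|\Gamma_\xi'-1|\le\frac12$, so $\Gamma_\xi$ is injective on $\overline{\mathbb D}$. By (10), it maps the unit circle onto $\partial U_{h^\xi}$. Hence it maps $\mathbb D$ conformally onto $U_{h^\xi}$.

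**The branch.** Set

$$
\lambda_\xi=\Gamma_\xi'(0)>0,\qquad\Phi_\xi=\Gamma_\xi/\lambda_\xi,\qquad\phi_\xi=\Phi_\xi-\mathrm{Id},\qquad f_\xi=\tilde f_0\circ\rho_{h^\xi}\circ\Gamma_\xi .
$$

Then $\xi\mapsto\phi_\xi$ is continuous in $HC^{2,\alpha}_m(\mathbb D)$, and $f_\xi$ has the required symmetries. At $\xi=0$ we recover $\phi_\xi=0$ and $f_\xi=f_0(|\cdot|)$.

By (5), the family $f_\xi$ is bounded in $C^{1,1}(\overline{\mathbb D})$. It is also pointwise continuous in $\xi$. Indeed, $f_\xi(0)=f_0(0)$, and $\partial_s(s+h)\ge\frac12$ makes $X_h^{-1}(x)$ continuous in $(h,x)$ for $x\ne0$. Since $C^{1,1}(\overline{\mathbb D})$ embeds compactly in $C^{1,\alpha}(\overline{\mathbb D})$, the curve $\xi\mapsto f_\xi$ is continuous in $C^{1,\alpha}_{s,m}(\mathbb D)$.

Finally, (7) gives

$$
\big((f_\xi\circ\Phi_\xi^{-1})\mathbf 1_{\Phi_\xi(\mathbb D)}\big)(x)=\omega_{h^\xi}(\lambda_\xi x).
$$

Equation (1) is invariant under $\omega\mapsto\omega(\lambda\,\cdot)$, with the same $\Omega$. So this vorticity rotates with angular velocity $\Omega_\xi$. It has an analytic boundary and is non-radial for small $\xi\ne0$. This proves Theorem 1, and with it Theorem A. ∎

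**Remark.** Condition (i) is nearly optimal for slowly varying profiles, in the following sense. Suppose that $f_0>0$ and that (4) has a nonzero solution $u$ with $n=m$ and $\Omega<\kappa_1$. Then $u(0)\ne0$, as in Lemma 2(b), and

$$
2m\,u(0)^2\le\int(u'^2+m^2u^2)\,ds=\int u^2\,d\nu_\Omega<\frac{b\,u(0)^2}{\kappa_2-\kappa_1}.
$$

So $2m(\kappa_2-\kappa_1)<b$ is necessary for such a mode. Condition (i) differs from this by the factor $(1-\sqrt{c/b})^2$, which tends to $1$ as $A\to1$. For quadratic profiles, the necessary condition is the threshold in [GHS, Theorem 1.1(2)].
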